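\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}

\title{The least Harada number of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that the least Harada number of a non-abelian group of order
  $p^{n}$ is $p^{p(p-1)(n-2)}$, and we determine the groups which
  attain it.  We also show that, with at most finitely many
  exceptions, the Harada number of a non-abelian finite group is at
  least half its order.  This bound is attained infinitely often.
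\end{abstract}
\maketitle

\section{Introduction}
How small can the Harada number of a non-abelian group of given order
be?  The Harada number of a finite group $G$ is
\begin{equation*}
  h(G)=\prod_{K\in\Cl(G)}|K|\Big/\prod_{\chi\in\Irr(G)}\chi(1),
\end{equation*}
where $\Cl(G)$ is the set of conjugacy classes and $\Irr(G)$ is the
set of irreducible complex characters.  Harada's
Conjecture~II~\cite{Harada} says that $h(G)$ is an integer, and a
refinement attributed to Chigira says that it is a multiple of $|G'|$.

All groups below are finite, and $p$ is a prime.  We write $k=k(G)$
for the number of conjugacy classes, $Z(G)$ for the center and $G'$
for the derived subgroup.

Two recent papers bear on the question.  In~\cite{CP} commuting pairs
are used to show that the geometric mean of the class sizes is at
least $\sqrt{|G|/k}$, with equality only for abelian groups.  Hence
$h(G)>1$ when $G$ is non-abelian.  The Harada number of a $p$-group is
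a power of $p$, so this proves Harada's conjecture for nilpotent
groups, by an observation which~\cite{CP} credits to Hida.
Harouni~\cite{Harouni} found the exact minimum for the non-abelian
groups of order $512$.  It is $2^{14}$, and the dihedral group attains
it.  We find the minimum for every prime power order.

\begin{maintheorem}\label{thm:main}
  Let $G$ be a non-abelian group of order $p^{n}$.  Then $h(G)$ is
  divisible by $p^{p(p-1)(n-2)}$.  It equals this number iff one of
  the following holds:
  \begin{enumerate}
  \item $G$ has an abelian subgroup of index $p$ and $|Z(G)|=p$; or
  \item $|G|=16$ and $|G'|=2$.
  \end{enumerate}
\end{maintheorem}
Case (1) occurs for all $p$ and all $n\geq3$.  Indeed, if $\zeta$ is a
primitive $p$th root of unity then the semidirect product of
$\mathbb Z[\zeta]/(1-\zeta)^{n-1}$ with $\langle\zeta\rangle$ is an
example.  For $p=2$ the groups in (1) are the dihedral, semidihedral
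and generalized quaternion groups, and $n=9$ gives Harouni's bound.
Since $|G'|\leq p^{n-2}$, the theorem also shows that $|G'|^{p(p-1)}$
divides $h(G)$.

For groups of arbitrary order the minimum grows linearly with $|G|$.

\begin{maintheorem}\label{thm:general}
  Let $G$ be a non-abelian group.  If $G$ has an abelian subgroup of
  index two then $h(G)=|G'|^{|Z(G)|}\geq|G|/2$.  Otherwise
  \begin{equation*}
    h(G)>\frac{|G|\,k(G)^{1/3}}{65}.
  \end{equation*}
\end{maintheorem}
Thus only finitely many non-abelian groups have Harada number below a
given bound.  Moreover $h(G)\geq|G|/2$ once $k(G)\geq35000$, and
$h(G)\geq|G'|$ once $k(G)\geq65^{3}$.  By Landau's
theorem~\cite{Landau} only finitely many groups have a given number of
classes, so each of these inequalities has at most finitely many
non-abelian exceptions.  The first is an equality for the dihedral
group of order $2m$ with $m\geq3$ odd.  We do not know whether there
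are any exceptions.  Nor does Theorem~\ref{thm:general} give any
divisibility, so it does not settle the conjectures of Harada and
Chigira for arbitrary groups.

To prove Theorem~\ref{thm:general} we turn the inequality of~\cite{CP}
into an identity which writes $2\ln h(G)$ as a sum of non-negative
terms.  One of these terms measures how often two elements fail to
commute, and we show that it is large unless most classes lie in a
single abelian subgroup.  The elements outside that subgroup then
account for the factor $|G|$.  This is done in
Section~\ref{sec:pairs}.

The constants lost there are too large for Theorem~\ref{thm:main}.  In
Section~\ref{sec:pgroups} we therefore pass to a normal subgroup of
index $p$ and count commuting pairs coset by coset.  This gives a
recursion for $h(G)$ which is precise enough for an induction on $n$.

\section{Commuting pairs force large Harada numbers}
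\label{sec:pairs}
In this section $G$ is any non-trivial group, and we put
$c(x)=|C_{G}(x)|$.  We have $\sum_{x\in G}c(x)=k|G|$, so this is the
number of ordered commuting pairs and
\begin{equation*}
  \nu(x)=\frac{c(x)}{k|G|}
\end{equation*}
is a probability distribution on $G$.  It gives every class the
probability $1/k$.  Let $\delta$ be the probability that two
independent elements with distribution $\nu$ do not commute.  For
$t>0$ we put $\varphi(t)=t-1-\ln t$, which is non-negative.

\begin{theorem}\label{thm:pairs}
  Let $p$ be the smallest prime divisor of $|G|$.
  \begin{enumerate}
  \item We have
    \begin{equation*}
      2\ln h(G)=\sum_{\chi\in\Irr(G)}\varphi\Bigl(\frac{k\chi(1)^{2}}{|G|}\Bigr)
      +\frac1{|G|}\sum_{xy=yx}\varphi\Bigl(\frac{c(x)c(y)}{k|G|}\Bigr)+k\delta.
    \end{equation*}
  \item There is an abelian subgroup $A\geq Z(G)$ such that
    \begin{equation*}
      k\delta\geq\Bigl(1-\frac1p\Bigr)\frac1{|G|}\sum_{x\in G\setminus A}c(x).
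    \end{equation*}
  \end{enumerate}
\end{theorem}
The non-negativity of the last two terms in (1) is the inequality
of~\cite{CP} quoted above.

As an illustration take $G=S_{3}$, where $h(G)=3$.  The identity, the
transpositions and the $3$-cycles have centralizers of orders $6$, $2$
and $3$.  The numbers of commuting pairs between these three classes
are the entries of
\begin{equation*}
  \begin{pmatrix}1&3&2\\3&3&0\\2&0&4\end{pmatrix}.
\end{equation*}
We find $\delta=8/27$.  The three terms in (1) are $\ln2$,
$2\ln3-\ln2-8/9$ and $8/9$, and they add up to $2\ln3$.  In (2) we may
take $A=A_{3}$, which makes the right-hand side $1/2$.

This example belongs to a family in which $h(G)$ can be computed
directly.  The family contains the extremal groups for both of our main
theorems.

\begin{lemma}\label{lem:abelian}
  If $G$ is non-abelian and has an abelian normal subgroup $A$ of
  prime index $q$, then $|A|=|G'|\,|Z(G)|$ and
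  $h(G)=|G'|^{(q-1)|Z(G)|}$.
\end{lemma}
\begin{proof}
  Put $Z=Z(G)$ and note that $Z\leq A$.  For $x\notin A$ we have
  $G=A\langle x\rangle$, so $a\mapsto[x,a]$ is a homomorphism from $A$
  onto $G'$ with kernel $Z$.  This gives the order of $A$ and shows
  that the class of $x$ is $xG'$.  So there are $(q-1)|Z|$ classes
  outside $A$, each of size $|G'|$.  The non-central elements of $A$
  form $(|A|-|Z|)/q$ classes of size $q$.

  There are $q|Z|$ linear characters.  All other irreducible
  characters have degree $q$ by It\^o's
  theorem~\cite[Theorem 6.15]{Isaacs}, so their number is
  $(q|A|-q|Z|)/q^{2}$.  Their degrees cancel against the sizes of the
  classes in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
  Since $\sum_{\chi}\chi(1)^{2}=|G|$, the first term in (1) equals
  \begin{equation*}
    k\ln(|G|/k)-2\sum_{\chi}\ln\chi(1).
  \end{equation*}
  For the second term put $t_{xy}=c(x)c(y)/(k|G|)$.  By the definition
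  of $\delta$ we have $|G|^{-1}\sum_{xy=yx}(t_{xy}-1)=-k\delta$.  Each
  class contains the first member of exactly $|G|$ commuting pairs,
  and likewise the second member.  Therefore
  \begin{equation*}
    -\frac1{|G|}\sum_{xy=yx}\ln t_{xy}
    =k\ln(k|G|)-2\sum_{K}\ln\frac{|G|}{|K|}
    =2\sum_{K}\ln|K|-k\ln(|G|/k).
  \end{equation*}
  Adding these expressions and $k\delta$ gives (1).

  For (2) we adapt the index argument behind Gustafson's bound on the
  commuting probability~\cite{Gustafson}.  Choose $x$ with
  distribution $\nu$ and then $y$ uniformly in $C_{G}(x)$.  The pair
  $(x,y)$ is uniformly distributed among the commuting pairs, so by
  symmetry $y$ also has distribution $\nu$.  Choose $w$ with
  distribution $\nu$, independently of $(x,y)$.  Then $\delta$ is the
  probability that $y$ and $w$ do not commute.

  Fix $x$ and $w$.  If $w\notin Z(C_{G}(x))$ then $w$ does not
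  centralize $C_{G}(x)$, so $C_{G}(x)\cap C_{G}(w)$ has index at least
  $p$ in $C_{G}(x)$.  In this case $y$ fails to commute with $w$ with
  probability at least $1-1/p$.  Let $A$ be one of the subgroups
  $Z(C_{G}(x))$ for which $\nu(A)$ is largest.  It is abelian and
  contains $Z(G)$, and we have shown that
  $\delta\geq(1-1/p)(1-\nu(A))$.  This is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Suppose first that $G$ has an abelian subgroup of index two.  As
  $|G'|\geq2$, Lemma~\ref{lem:abelian} gives
  $h(G)=|G'|^{|Z(G)|}\geq|G'|\,|Z(G)|=|G|/2$.

  Otherwise the subgroup $A$ in Theorem~\ref{thm:pairs}(2) has index
  $r\geq3$.  In Theorem~\ref{thm:pairs}(1) we keep only the trivial
  character, the pairs $(x,1)$, $(1,x)$ and $(x,x)$ with $x\notin A$,
  and the term $k\delta$.  This gives
  \begin{equation*}
    2\ln h(G)\geq\varphi\Bigl(\frac k{|G|}\Bigr)+\frac1{|G|}\sum_{x\notin A}
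    \biggl(2\varphi\Bigl(\frac{c(x)}k\Bigr)
    +\varphi\Bigl(\frac{c(x)^{2}}{k|G|}\Bigr)+\frac{c(x)}2\biggr).
  \end{equation*}
  Put $X=\ln|G|$ and $Y=\ln k$.  We have $\varphi(t)\geq-1-\ln t$, and
  $4\ln c-c/2\leq4\ln8-4<4.32$ for all $c>0$.  So each summand is at
  least $X+3Y-7.32$, and
  \begin{equation*}
    2\ln h(G)\geq X-Y-1+\Bigl(1-\frac1r\Bigr)(X+3Y-7.32).
  \end{equation*}
  Every $\chi\in\Irr(G)$ is a constituent of a character induced from
  a linear character of $A$, so $\chi(1)\leq r$.  Hence
  $|G|\leq kr^{2}$, that is, $X\leq Y+2\ln r$.  Applying this to the
  term $-X/r$ we obtain
  \begin{equation*}
    2\ln h(G)\geq2X+\Bigl(2-\frac4r\Bigr)Y-8.32+\frac{7.32-2\ln r}r.
  \end{equation*}
  The last fraction is smallest at $\ln r=4.66$, where it exceeds
  $-0.02$.  Since $r\geq3$ and $8.34<2\ln65$, we conclude that
  $2\ln h(G)>2X+\frac23Y-2\ln65$.
\end{proof}

The two cases of Theorem~\ref{thm:general} cannot be merged.  For odd
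$m\geq3$ the dihedral group of order $2m$ has $(m+3)/2$ classes, while
its Harada number is only $m$.

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{A}}
\label{sec:pgroups}
From now on $G$ is non-abelian of order $p^{n}$, and $\log$ denotes
the logarithm to base $p$.  Since $h(G)$ is an integral power of $p$,
the divisibility in Theorem~\ref{thm:main} amounts to
$\log h(G)\geq p(p-1)(n-2)$.  We prove the theorem by induction on
$n$.

We begin with the case where $G$ has an abelian subgroup of index $p$.
Write $|G'|=p^{r}$ and $|Z(G)|=p^{s+1}$, with $r\geq1$ and $s\geq0$.
Lemma~\ref{lem:abelian} gives $n-2=r+s$ and
$\log h(G)=p(p-1)rp^{s}$.  Now $r(p^{s}-1)\geq s$, with equality iff
$s=0$ or $(p,r,s)=(2,1,1)$.  So the bound holds, and it is attained
exactly in cases (1) and (2).

This covers all groups with $n\leq4$.  To see this, let $B$ be a
maximal abelian normal subgroup.  It is its own centralizer, so $G/B$
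embeds in $\Aut(B)$.  Thus $|B|\geq p^{2}$, and $|B|=p^{2}$ forces
$n=3$.

For the rest of the proof we assume that $G$ has no abelian subgroup
of index $p$, so that $n\geq5$.  We have to show that
$\log h(G)>p(p-1)(n-2)$.

Let $N$ be a subgroup of index $p$, to be chosen later, and fix
$g\in G\setminus N$.  We call a class or a character of $N$ invariant
if it is fixed by $G$.  For $x\in G$ put $c_{N}(x)=|C_{N}(x)|$.  Let
$\Omega_{0}$ be the set of commuting pairs in $gN\times N$, and let
$\Omega_{1}$ be the set of commuting pairs in $gN\times gN$.

An element $x\in gN$ commutes with $c_{N}(x)$ elements of $N$ and with
$c_{N}(x)$ elements of $gN$.  An element $y\in N$ commutes with
$c_{N}(y)$ elements of $gN$ if its class is invariant, and with none
otherwise.  It follows that the number $\kappa$ of $N$-classes in $gN$
equals the number of invariant classes of $N$, and that
\begin{equation}\label{eq:count}
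  |\Omega_{0}|=|\Omega_{1}|=\sum_{x\in gN}c_{N}(x)
  ={\sum_{y}}'c_{N}(y)=\kappa|N|.
\end{equation}
Here the last sum is over the elements of the invariant classes.  By
Brauer's permutation lemma~\cite[Theorem 6.32]{Isaacs} there are also
$\kappa$ invariant irreducible characters of $N$.

Let $\alpha_{0}$ be the sum of $\log|K|$ over the invariant classes
$K$ of $N$, and let $\alpha_{1}$ be the same sum over the $N$-classes
in $gN$.  Let $\beta$ be the sum of $\log\theta(1)$ over the invariant
$\theta\in\Irr(N)$.  We put
\begin{equation*}
  T=\alpha_{0}+p\alpha_{1}-(p+1)\beta.
\end{equation*}

\begin{lemma}\label{lem:recursion}
  We have $p\log h(G)=\log h(N)+(p-1)T$.
\end{lemma}
\begin{proof}
  Let $\alpha$ be the sum of $\log|K|$ over all classes of $N$, and
  let $\gamma$ be the sum of $\log\theta(1)$ over all of $\Irr(N)$.
  Put $m=(k(N)-\kappa)/p$.

  The invariant classes of $N$ are classes of $G$, and the others fuse
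  in $m$ sets of $p$.  The $N$-classes outside $N$ are classes of $G$.
  For $0<i<p$ the map $x\mapsto x^{i}$ is a bijection $gN\to g^{i}N$
  which preserves centralizers.  Hence
  \begin{equation*}
    \sum_{K\in\Cl(G)}\log|K|=\alpha_{0}+\frac{\alpha-\alpha_{0}}p+m+(p-1)\alpha_{1}.
  \end{equation*}
  By Clifford theory each invariant $\theta\in\Irr(N)$ has $p$
  extensions to $G$.  The other $\theta$ form $m$ orbits of length
  $p$, and each orbit induces to one irreducible character.  Hence
  \begin{equation*}
    \sum_{\chi\in\Irr(G)}\log\chi(1)=p\beta+\frac{\gamma-\beta}p+m.
  \end{equation*}
  Subtract, and use $\log h(N)=\alpha-\gamma$.
\end{proof}

As $N$ is non-abelian, induction gives $\log h(N)\geq p(p-1)(n-3)$.
By Lemma~\ref{lem:recursion} it therefore suffices to find one $N$ for
which
\begin{equation}\label{eq:goal}
  T>p^{2}(n-2)-p(n-3).
\end{equation}
To estimate $T$ we introduce
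\begin{equation*}
  \lambda=\log\kappa,\qquad u=\log|N|-\lambda=n-1-\lambda,\qquad
  e_{t}=(\kappa-t)\log\frac{\kappa}{\kappa-t}\quad(0<t\leq\kappa),
\end{equation*}
where $e_{\kappa}=0$.  Applying $\ln y\leq y-1$ to
$y=\kappa/(\kappa-t)$ and to $y=\kappa/(p(\kappa-t))$ we get
\begin{equation}\label{eq:e}
  e_{t}\leq\frac t{\ln p}\qquad\text{and}\qquad
  e_{t}\leq\kappa-t+\frac{\kappa/p-(\kappa-t)}{\ln p}.
\end{equation}

\begin{lemma}\label{lem:estimate}
  Suppose that $N$ has $\ell\geq1$ distinct invariant linear
  characters and contains a subgroup of $Z(G)$ of order $t$.  Let $a$
  and $b$ be real numbers such that
  \begin{equation*}
    \sum_{\theta\text{ invariant}}\theta(1)^{2}\leq p^{-a}|N|
    \qquad\text{and}\qquad
    \sum_{(x,y)\in\Omega_{1}}c_{N}(x)c_{N}(y)\leq p^{-b}\kappa^{2}|N|^{2}.
  \end{equation*}
  Then $\kappa\geq\ell$, $\kappa\geq t$ and
  \begin{equation*}
    2T\geq(p+1)\bigl(\ell u+a(\kappa-\ell)-e_{\ell}\bigr)
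    +(p-1)\bigl(tu+b(\kappa-t)-e_{t}\bigr).
  \end{equation*}
  The inequality is strict if $\kappa>\ell$.  The values $a=0$ and
  $b=0$ are always allowed.
\end{lemma}
\begin{proof}
  We use the concavity of the logarithm in the following form.  If
  some positive numbers carry weights of total $\mu>0$ and have
  weighted sum at most $\sigma$, then the weighted sum of their
  logarithms is at most $\mu\log(\sigma/\mu)$.

  First give each pair $(x,y)\in\Omega_{0}$ the weight $1/|N|$ and
  consider the numbers $c_{N}(x)c_{N}(y)$.  By~\eqref{eq:count} the
  total weight is $\kappa$ and the weighted sum is at most
  $\kappa^{2}|N|$.  The weighted sum of the logarithms is
  $2\kappa\log|N|-\alpha_{0}-\alpha_{1}$.  Hence
  \begin{equation}\label{eq:first}
    \alpha_{0}+\alpha_{1}\geq\kappa u.
  \end{equation}

  Next do the same for $\Omega_{1}$, where the weighted sum of the
  logarithms is $2\kappa\log|N|-2\alpha_{1}$.  The pairs $(x,xz)$,
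  with $x\in gN$ and $z$ in the given central subgroup, have total
  weight $t$.  In particular $\kappa\geq t$.  Since
  $c_{N}(xz)=c_{N}(x)$ and the mean of $c_{N}$ over $gN$ is $\kappa$,
  these pairs contribute at most $2t\lambda$.  The remaining pairs
  have weight $\kappa-t$ and contribute at most
  \begin{equation*}
    (\kappa-t)\log\frac{p^{-b}\kappa^{2}|N|}{\kappa-t}
    =(\kappa-t)(\log|N|+\lambda-b)+e_{t}.
  \end{equation*}
  If $\kappa=t$ there are no such pairs and the right-hand side is
  zero.  Hence
  \begin{equation}\label{eq:second}
    2\alpha_{1}\geq(\kappa+t)u+b(\kappa-t)-e_{t}.
  \end{equation}

  Finally, the $\ell$ linear characters contribute nothing to $\beta$.
  The squared degrees of the other $\kappa-\ell$ invariant characters
  add up to less than $p^{-a}|N|$.  Hence
  \begin{equation}\label{eq:third}
    2\beta\leq(\kappa-\ell)(u-a)+e_{\ell},
  \end{equation}
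  with strict inequality if $\kappa>\ell$.

  Now insert \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third}
  into $2T=2(\alpha_{0}+\alpha_{1})+2(p-1)\alpha_{1}-2(p+1)\beta$.
  The terms in $\kappa u$ cancel, and the stated inequality remains.
  The last assertion follows from the degree-sum formula for $N$ and
  from~\eqref{eq:count}.
\end{proof}

The characters of $N/G'$ are linear and invariant, and
$|G:G'|\geq p^{2}$.  So we can always take $\ell=p$.  The choice of
$N$ depends on the class sizes of $G$.

Suppose that $G$ has a class of size $p$.  Let $w$ be one of its
elements and put $N=C_{G}(w)$.  Then $Z(G)\leq N$, so we can take
$t=p$.  We claim that we can also take $a=b=1$.

The element $w$ is central in $N$, and so is $[w,g]\neq1$.  An
invariant $\theta\in\Irr(N)$ has the same central character value at
$w$ and at $w^{g}$, so $[w,g]$ lies in its kernel.  Thus the invariant
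characters are characters of $N/\langle[w,g]\rangle$, which gives
$a=1$.  Next, no element of $gN$ commutes with $w^{i}$ for $0<i<p$.
The $p$ sets $\{(x,yw^{i}):(x,y)\in\Omega_{1}\}$ with $0\leq i<p$ are
therefore disjoint subsets of $gN\times gN$.  Since
$c_{N}(yw^{i})=c_{N}(y)$, this and~\eqref{eq:count} give $b=1$.

Lemma~\ref{lem:estimate} now reads
\begin{equation*}
  T\geq p(pu+\kappa-p-e_{p})=p^{2}(n-2)+pf(\kappa),
\end{equation*}
where $f(\kappa)=\kappa-\kappa\log\kappa+(\kappa-p)\log(\kappa-p)$.
We have $f(p)=0$ and $f'(\kappa)=1+\log((\kappa-p)/\kappa)$.  So $f$
is smallest at $\kappa=p^{2}/(p-1)$, where its value is
$-p\log(p/(p-1))$.  This value is $-2$ for $p=2$, and for odd $p$ it
is at least $-p/((p-1)\ln p)>-2$.  The inequality for $T$ is strict
when $\kappa>p$, so in all cases $T>p^{2}(n-2)-2p$.  As $n\geq5$ this
proves~\eqref{eq:goal}.

It remains to treat the case where all non-central classes of $G$ have
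size at least $p^{2}$.  Let $w$ be a non-central element which is
central modulo $Z(G)$.  Then $x\mapsto[w,x]$ is a homomorphism from
$G$ to $Z(G)$ with kernel $C_{G}(w)$, and so $|Z(G)|\geq p^{2}$.

Let $A$ be the abelian subgroup in Theorem~\ref{thm:pairs}(2), and
choose for $N$ a maximal subgroup containing $A$.  There are
$(p-1)\kappa$ classes outside $N$, so Theorem~\ref{thm:pairs} gives
$2\ln h(G)\geq(p-1)^{2}\kappa/p$.  If this exceeds
$2p(p-1)(n-2)\ln p$ then there is nothing more to prove.  We may thus
assume that
\begin{equation}\label{eq:small}
  p^{\lambda}=\kappa\leq\frac{2p^{2}\ln p}{p-1}\,(u+\lambda-1).
\end{equation}

Since $Z(G)\leq N$ we can take $t=p^{2}$, and hence $\lambda\geq2$.
Every $x\in gN$ is non-central, so $c_{N}(x)\leq|N|/p^{2}$.
By~\eqref{eq:count} this gives $u\geq2$ and
\begin{equation*}
  \sum_{(x,y)\in\Omega_{1}}c_{N}(x)c_{N}(y)\leq\kappa|N|^{3}/p^{4}
  =p^{u-4}\kappa^{2}|N|^{2}.
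\end{equation*}
So we can take $a=0$ and $b=\max(4-u,0)$.  For odd $p$ we keep
$\ell=p$.  For $p=2$ we can take $\ell=4$.  Indeed, by Taussky's
theorem~\cite[Satz III.11.9]{Huppert} a non-abelian $2$-group with
$|G:G'|=4$ has a cyclic subgroup of index two, which we have excluded.

Put $j=\kappa-p^{2}\geq0$.  Lemma~\ref{lem:estimate} gives
$T\geq L(u)$, where
\begin{equation*}
  L(u)=\begin{cases}
    \tfrac{p+1}2(pu-e_{p})+\tfrac{p-1}2(p^{2}u+bj-e_{p^{2}}) & \text{if $p$ is odd,}\\[2pt]
    8u-2e_{4}+bj/2 & \text{if $p=2$.}
  \end{cases}
\end{equation*}
Since $n=u+\lambda+1$, the right-hand side of~\eqref{eq:goal} is
\begin{equation*}
  R(u)=p(p-1)(u+\lambda)-p(p-2).
\end{equation*}
We keep $\kappa$ fixed and regard $L$ and $R$ as functions of a real
variable, with $b$ depending on that variable as above.  Both are
affine on $[2,4]$.  To prove $L(u)>R(u)$ it is therefore enough to
show that $L(v)>R(v)$ for $v=\max(u,4)$ and that $L(2)>R(2)$.

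We first bound $\lambda$.  The function $y\mapsto p^{y}/(v+y-1)$ is
increasing for $y\geq2$, and by~\eqref{eq:small} its value at
$\lambda$ is at most $2p^{2}\ln p/(p-1)$.  For odd $p$ its value at
$v$ is at least $p^{4}/7$, which is larger because
$p^{2}(p-1)>14\ln p$.  For $p=2$ its value at $v+2$ is at least
$64/9>8\ln2$.  Thus $\lambda<v$ for odd $p$, and $\lambda<v+2$ for
$p=2$.

Let $p$ be odd, so that $\ln p>1$.  The first inequality
in~\eqref{eq:e} gives $L(v)>\frac12p(p^{2}+1)(v-1)$, while
$R(v)<2p(p-1)v-p(p-2)$.  The difference of these two bounds increases
with $v$, and at $v=4$ it is $\frac12p(3p-5)(p-3)\geq0$.  Hence
$L(v)>R(v)$.  For the value at $2$ we use $e_{p}<p$ and
$e_{p^{2}}<j+p$, both from~\eqref{eq:e}, together with
$\lambda\leq2+j/p^{2}$.  We obtain
\begin{equation*}
  L(2)>p(p^{2}-p+1)+\frac{(p-1)j}2,\qquad
  R(2)\leq p(3p-2)+\frac{(p-1)j}p.
\end{equation*}
Since $(p^{2}-p+1)-(3p-2)=(p-1)(p-3)\geq0$, we have $L(2)>R(2)$.

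Finally let $p=2$.  From $e_{4}\leq4/\ln2<6$ and $v\geq4$ we get
\begin{equation*}
  L(v)>8v-12\geq4v+4>2(v+\lambda)=R(v).
\end{equation*}
The second inequality in~\eqref{eq:e} gives $e_{4}<2.9+0.3j$.  The
tangent to the logarithm at $8$ gives
$\lambda\leq3+(j-4)/(8\ln2)<2.3+0.2j$.  Therefore
\begin{equation*}
  L(2)=16-2e_{4}+j>10.2+0.4j>4+2\lambda=R(2).
\end{equation*}
This establishes~\eqref{eq:goal} in the last remaining case and
completes the proof of Theorem~\ref{thm:main}.

\end{document}
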